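\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{The Failure of Gram's Law by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gram's Law places one zero of the Riemann zeta-function between each pair of consecutive Gram points. Trudgian proved that the law and its weak form both fail a positive proportion of the time, using moments of $S(t+h)-S(t)$ which rest on Selberg's zero-density theorem. This paper gives a short proof that needs neither the moments nor any density estimate: the explicit formula is applied to a test function which vanishes at the exceptional zeros. A separate section recovers the positive proportion of weak successes from the same classical inputs.
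\end{abstract}

\section{Gram's Law}

Let $\theta(t)$ be the continuous argument of $\pi^{-it/2}\Gamma(\frac14+\frac{it}{2})$ with $\theta(0)=0$. By Stirling's formula
\begin{equation}\label{theta}
\theta'(t)=\tfrac12\log(|t|+2)+O(1).
\end{equation}
The function $\theta$ increases for $t\geq 7$, and in that range the \textbf{Gram points} are defined by $\theta(g_n)=n\pi$. \textbf{Gram's Law} \cite{Gram,Hutchinson} holds for the Gram interval $(g_n,g_{n+1}]$ if exactly one zero of $\zeta(s)$ has its ordinate there, and this zero is on the critical line. The \textbf{Weak Gram Law} holds if the interval contains at least one zero of $\zeta(\frac12+it)$. A failure of the weak law is thus a failure of both.

Titchmarsh \cite{Titchmarsh35} found that Gram's Law has infinitely many exceptions. A positive proportion of exceptions was announced by Selberg \cite{SelbergCongress} and by Fujii \cite{Fujii87}, and proved by Trudgian \cite{Trudgian08,Trudgian11}. Korolev \cite{Korolev} extended this to short ranges, and his paper gives the history. These proofs use moments of the increments of $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$, as in \cite{Fujii74}. The moments come from Selberg's approximation of $S(t)$ by a sum over primes, which in turn depends on his zero-density theorem \cite{Selberg46}. The recent treatment of the increments by Zhao \cite{Zhao} depends on that theorem too. Its purpose is to bound the contribution of zeros off the critical line.

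Here that contribution is made to vanish. If failures were rare, then so would be the zeros off the line, and a test function could be made zero at all of them by a change that is small on average. The idea that each such zero costs only a bounded number of dimensions, however far it lies from the line, comes from the work of Claude, presented by Alp\"oge and Furman \cite{AF}, and from Lamzouri \cite{Lamzouri1}. Counting dimensions among band-limited functions goes back at least to H.~J.~Landau \cite{Landau}. What is added here is the use of such a count, at small bandwidth, to replace the density theorem in the proof that Gram's Law fails.

\subsection{The explicit formula and Gram's Law}

Let $T$ be large and put $L=\log T$. Let $J$ be the union of the Gram intervals contained in $[T,2T]$. By (\ref{theta}) each of these has length $(2\pi+o(1))/L$, and their number is $N_g\sim TL/2\pi$. Put $I=[T+\sqrt T,\,2T-\sqrt T]$.

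Write the non-trivial zeros, with multiplicity, as $\frac12+i\gamma$. Thus $|\Im\gamma|\leq\frac12$, the list of the $\gamma$ is invariant under conjugation, and the real $\gamma$ give the zeros on the critical line. Only three facts about zeros and primes will be used.

\begin{enumerate}
\item[(A)] \textit{The Riemann--von Mangoldt formula} \cite[Ch.~9]{Titchmarsh}. The number of $\gamma$ with $0<\Re\gamma\leq t$ is $\theta(t)/\pi+O(\log t)$ for $t\geq2$. In particular $N_g+O(L)$ of them have $\Re\gamma\in J$.

\item[(B)] \textit{The explicit formula} (see \cite[Theorem 5.12]{IK} and \cite[Lemma 1]{GG}). If $f$ is entire and $f(z)\ll(1+|z|)^{-2}$ for $|\Im z|\leq1$, then
\begin{multline*}
\sum_\gamma f(\gamma)=f(\tfrac i2)+f(-\tfrac i2)+\frac1\pi\int_\R f(r)\theta'(r)\,dr\\
-\frac1\pi\sum_{n\geq2}\frac{\Lambda(n)}{\sqrt n}\int_\R f(r)\cos(r\log n)\,dr.
\end{multline*}

\item[(C)] \textit{Mertens' estimate} $\sum_{p\leq x}p^{-1}\log p=\log x+O(1)$. By partial summation, for fixed $k\in C^1[0,1]$ and $\ell\geq1$,
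\[
\sum_{n\leq e^\ell}\frac{\Lambda(n)^2}{n}\,k\Big(\frac{\log n}{\ell}\Big)=\ell^2\int_0^1xk(x)\,dx+O(\ell),
\]
and the same holds with $n$ restricted to primes.
\end{enumerate}

Let $1\leq\ell\leq\frac34L$ be a parameter, and put
\[
X=e^\ell,\qquad P(r)=\sum_{n\leq X}\frac{\Lambda(n)}{\sqrt n}\cos(r\log n).
\]
The frequencies $0$ and $\pm\log n$, for $2\leq n\leq X$, are at least $1/X$ apart. Expanding the square therefore gives the usual mean value formula
\begin{equation}\label{mv}
\frac1{|I|}\int_I\Big(c_1+\Re\sum_{2\leq n\leq X}c_nn^{it}\Big)^2dt=(1+o(1))\Big(c_1^2+\frac12\sum_{2\leq n\leq X}|c_n|^2\Big),
\end{equation}
uniformly for real $c_1$ and complex $c_2,c_3,\ldots$. Indeed, the off-diagonal terms are $O(XL/T)$ times the diagonal.

The test functions come from the Paley--Wiener space $\B$ of entire functions
\[
F(z)=\frac1{\sqrt{2\pi}}\int_{-\ell/2}^{\ell/2}\widehat F(x)e^{ixz}\,dx,\qquad \widehat F\in L^2[-\tfrac\ell2,\tfrac\ell2].
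\]
This is a Hilbert space under the norm $\|\cdot\|$ of $L^2(\R)$. The Plancherel theorem and Cauchy's inequality give
\begin{equation}\label{pw}
\|F'\|\leq\tfrac12\ell\|F\|,\qquad |F(z)|\leq X\|F\|\quad(|\Im z|\leq1).
\end{equation}
Fix a smooth even function $\eta\geq0$, supported in $[-\frac12,\frac12]$, with $\int\eta^2=1$ and $\eta^2\leq1.1$. (The value $1.1$ matters only in \S\ref{succ}.) Define $\phi\in\B$ by $\widehat\phi(x)=\ell^{-1/2}\eta(x/\ell)$, and put $\phi_t(z)=\phi(z-t)$. Then $\phi$ is even, it is real on $\R$, and $\|\phi\|=1$.

\begin{lem}\label{local}
Let $t\in I$ and $f=F\phi_t$, where $F\in\B$ and $\|F\|\leq1$. Then, uniformly,
\[
\sum_{\Re\gamma\in J}f(\gamma)=\frac1\pi\int_Jf\theta'-\frac1\pi\int_\R fP+O(T^{-2}).
\]
\end{lem}
\pf Integration by parts gives $\phi(z)\ll X(1+|z|)^{-10}$ for $|\Im z|\leq1$. Hence $f(z)\ll T^2(1+|z-t|)^{-10}$ in that strip, and (B) applies. The Fourier transform of $f$ vanishes outside $(-\ell,\ell)$, so only the terms $n\leq X$ survive. If $\Re z\notin J$ then $|z-t|\geq\sqrt T-1$. So, by (A) and (\ref{theta}), the values $f(\pm\frac i2)$, the zeros with $\Re\gamma\notin J$ and the integral of $f\theta'$ outside $J$ contribute $O(T^{-2})$.\eop

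\section{Failures}\label{fail}

This section proves that both laws fail a positive proportion of the time (\textbf{Theorem \ref{t1}}). The proof compares two descriptions of the smoothed prime sum
\[
Y(t)=\frac1\ell\int_\R\phi_t^2P=\frac1\ell\sum_{n\leq X}\frac{\Lambda(n)}{\sqrt n}\,\omega\Big(\frac{\log n}\ell\Big)\cos(t\log n),
\]
where $\omega=\eta*\eta$ satisfies $0\leq\omega\leq\omega(0)=1$. The primes make $Y$ approximately Gaussian, whereas a scarcity of failures would make it essentially bounded. The first statement is of a standard kind (compare \cite{Selberg46,HR}), and its proof does not involve the zeros.

\begin{lem}\label{gauss}
Let $T\to\infty$, with $\ell\to\infty$ and $\ell=o(L)$. If $t$ is uniformly distributed on $I$, then $Y(t)$ converges in distribution to a centred Gaussian of variance $\sigma^2=\frac12\int_0^1x\omega(x)^2\,dx>0$.
\end{lem}
\pf By (\ref{mv}) the terms $n=p^j$ with $j\geq2$ together have mean square $O(\ell^{-2})$, so they may be dropped. What remains is $\sum_{p\leq X}a_p\cos(t\log p)$, where $0\leq a_p\leq1/\ell$ and, by (C), $\frac12\sum a_p^2\to\sigma^2$.

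For fixed $k$, the $k$th power of this sum is a combination of terms $(m/n)^{it}$ with $m,n\leq X^k$, whose coefficients total at most $X^k$. A term with $m\neq n$ has mean $O(X^k/T)$. By unique factorisation, the $k$th moment therefore differs by $O(X^{2k}/T)=o(1)$ from that of $\sum a_p\cos\vartheta_p$, where the $\vartheta_p$ are independent and uniform on $[0,2\pi]$. This random sum has moment generating function
\[
\prod_{p\leq X}\big(1+\tfrac14a_p^2z^2+O(a_p^4)\big)\longrightarrow e^{\sigma^2z^2/2},
\]
locally uniformly in $z\in\mathbb C$. So all the moments tend to those of the Gaussian, and the lemma follows by the method of moments.\eop

The next lemma measures the cost of making $\phi_t$ vanish on a given set. The cost is bounded in terms of the number of points alone.

\begin{lem}\label{proj}
Let $\E$ be a set of $R$ points in the strip $|\Im z|\leq1$. Let $F_t$ be the orthogonal projection of $\phi_t$ onto the subspace of functions in $\B$ that vanish on $\E$. Then
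\[
\int_\R\|\phi_t-F_t\|^2\,dt\leq\frac{7R}{\ell}.
\]
\end{lem}
\pf By (\ref{pw}) the subspace is closed, and its codimension is at most $R$. If the $e_j$ form an orthonormal basis of its orthogonal complement, then $\|\phi_t-F_t\|^2=\sum_j|\langle\phi_t,e_j\rangle|^2$. Since $\widehat{\phi_t}(x)=\widehat\phi(x)e^{-ixt}$, the Plancherel theorem gives
\[
\int_\R|\langle\phi_t,e_j\rangle|^2\,dt=2\pi\int|\widehat\phi|^2|\widehat{e_j}|^2\leq\frac{2.2\pi}{\ell}<\frac7\ell.
\]
Now sum over $j$.\eop

Let $E$ be the number of Gram intervals in $J$ for which the Weak Gram Law fails. Suppose, for a contradiction, that $E=o(TL)$ as $T\to\infty$ through some sequence.

Choose a point $x_n$ in each Gram interval $(g_n,g_{n+1}]\subset J$. Take it to be a real $\gamma$ if the interval contains one, and otherwise take the substitute $x_n=g_{n+1}$. This uses up $N_g-E$ of the zeros with $\Re\gamma\in J$, so by (A) only $E+O(L)$ are left over, counted with multiplicity. Let $\E$ consist of these leftover $\gamma$ and the $E$ substitutes. Then $R=|\E|=o(TL)$, and
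\begin{equation}\label{swap}
\sum_{\Re\gamma\in J}f(\gamma)=\sum_nf(x_n)\qquad\text{whenever $f$ vanishes on $\E$.}
\end{equation}
Take $\ell=\sqrt{(1+R/T)L}$, so that
\begin{equation}\label{ell}
\ell\to\infty,\qquad \frac{R}{T\ell}\leq\frac\ell L\to0.
\end{equation}

For $t\in I$ put $f=F_t\phi_t$, with $F_t$ as in \textbf{Lemma \ref{proj}}. Then $f$ vanishes on $\E$, and $\|F_t\|\leq1$. On each Gram interval $\theta'/\pi$ is a probability density, so the average of $f$ against it differs from $f(x_n)$ by at most the variation of $f$ on that interval. Summing over $n$ and using (\ref{pw}),
\[
\Big|\sum_nf(x_n)-\frac1\pi\int_Jf\theta'\Big|\leq\int_\R|f'|\leq\|F_t'\|\,\|\phi\|+\|F_t\|\,\|\phi'\|\leq\ell.
\]
By (\ref{swap}) and \textbf{Lemma \ref{local}} it follows that $|\int F_t\phi_tP|\leq\pi\ell+O(T^{-2})\leq4\ell$. Since $\phi_t^2=F_t\phi_t+(\phi_t-F_t)\phi_t$, Cauchy's inequality gives
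\begin{equation}\label{key}
|Y(t)|\leq4+\ell^{-1}\|\phi_t-F_t\|\,\|\phi_tP\|\qquad(t\in I).
\end{equation}

The last term is small on average. For by (\ref{mv}) and (C),
\[
\int_I\|\phi_tP\|^2\,dt=\int_\R\phi(r)^2\int_IP(t+r)^2\,dt\,dr\ll T\ell^2.
\]
By Cauchy's inequality and \textbf{Lemma \ref{proj}}, the last term of (\ref{key}) thus has mean $O(\sqrt{R/(T\ell)})$ over $I$, and this tends to zero by (\ref{ell}). Hence the proportion of $t\in I$ with $|Y(t)|>5$ tends to zero. But by \textbf{Lemma \ref{gauss}} this proportion has a positive limit. So there is no sequence along which $E=o(TL)$, and we have obtained

\begin{Thm}\label{t1}
There is a constant $c>0$ such that, for all sufficiently large $T$, at least $cN_g$ of the $N_g$ Gram intervals in $[T,2T]$ contain no zero of $\zeta(\frac12+it)$. On each of them both Gram's Law and the Weak Gram Law fail.
\end{Thm}

\subsection{Empty intervals}

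Zeros off the line can be excluded from these intervals as well, by the counting argument of \cite[\S2.1]{Trudgian08}. Let $E_0$ be the number of Gram intervals in $J$ containing no ordinate $\Re\gamma$, and $E_2$ the number containing two or more, with multiplicity. By (A) we have $N_g-E_0+E_2\leq N_g+O(L)$. If an interval contains just one ordinate then the corresponding $\gamma$ is real, since non-real $\gamma$ come in conjugate pairs. Hence $E\leq E_0+E_2\leq2E_0+O(L)$, which gives

\begin{Thm}\label{t2}
For all sufficiently large $T$, a positive proportion of the Gram intervals in $[T,2T]$ contain the ordinate of no zero of $\zeta(s)$.
\end{Thm}

\section{Successes}\label{succ}

Trudgian \cite{Trudgian08} also proved that the Weak Gram Law holds a positive proportion of the time. He combined Selberg's theorem that a positive proportion of zeros lie on the line \cite{Selberg42} with high moments of $S(t+h)-S(t)$. For completeness this result is derived here from \textbf{Lemma \ref{local}} (see \textbf{Theorem \ref{t3}}). Nothing in \S\ref{fail} depends on this section.

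\subsection{Outline}

The zeros define a quadratic form whose positive part needs more than $0.519N_g$ dimensions. The zeros off the line supply at most about $N_g/2$ of these. The zeros on the line in a single Gram interval supply at most ten, up to a small error, however many of them there are. So many Gram intervals must be occupied.

The method is that of \cite{AF,Lamzouri1}, and the mean square in \textbf{Lemma \ref{hs}} is essentially Montgomery's \cite{Montgomery}. Nearby zeros are grouped in a similar way by Lamzouri \cite{Lamzouri2}, whose theorem on isolated zeros also implies a positive proportion of successes.

\subsection{Counting occupied intervals}

Now take $\ell=\frac34L$. For $t,u\in I$ put
\[
W(t,u)=\sum_{\Re\gamma\in J}\phi_t(\gamma)\phi_u(\gamma).
\]
This is real, because the list of the $\gamma$ is invariant under conjugation.

\begin{lem}\label{hs}
We have $\int_IW(t,t)\,dt\sim N_g$, and $\iint_{I\times I}W^2\leq1.92N_g$ for large $T$.
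\end{lem}
\pf By (\ref{theta}) we have $\theta'=\frac12L+O(1)$ on $J$. So \textbf{Lemma \ref{local}} with $F=\phi_u$, and the decay of $\phi_t$ outside $J$, give
\[
W(t,u)=W_0(t,u)+O\big((|\phi|*|\phi|)(t-u)+T^{-2}\big),
\]
where $W_0(t,u)=\pi^{-1}\int_\R\phi_t\phi_u(\frac12L-P)$. As $\|\phi\|=1$ and $\int|\phi|\ll1$, the error term is bounded, and its square has integral $O(T)=o(N_g)$ over $I\times I$. It is therefore enough to treat $W_0$.

With $w_v(\xi)=\int_\R\phi(r)\phi(r-v)e^{i\xi r}\,dr$ we have
\begin{equation}\label{W0}
W_0(t,t+v)=\frac L{2\pi}w_v(0)-\frac1\pi\Re\sum_{n\leq X}\frac{\Lambda(n)}{\sqrt n}w_v(\log n)n^{it}.
\end{equation}
Since $|w_0(\xi)|\leq w_0(0)=1$, termwise integration gives
\[
\int_IW_0(t,t)\,dt=\frac{L|I|}{2\pi}+O(\sqrt X)\sim N_g.
\]
As a function of $v$, $w_v(\xi)$ is a convolution. So for $0\leq\xi\leq\ell$ the Plancherel theorem gives
\[
\int_\R|w_v(\xi)|^2\,dv=2\pi\int\widehat\phi(x)^2\,\widehat\phi(x-\xi)^2\,dx\leq1.21\,\frac{2\pi}\ell\Big(1-\frac\xi\ell\Big).
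\]
Apply (\ref{mv}) to (\ref{W0}), integrate over all real $v$, and use (C) with $k(x)=1-x$. The result is
\begin{align*}
\iint_{I\times I}W_0^2&\leq(1.21+o(1))\frac{2\pi T}\ell\Big(\frac{L^2}{4\pi^2}+\frac{\ell^2}{12\pi^2}\Big)\\
&=(1.21+o(1))\Big(\frac43+\frac14\Big)N_g,
\end{align*}
and $1.21\cdot\frac{19}{12}<1.92$.\eop

For $\Re\gamma\in J$ write $\phi_t(\gamma)=\alpha_\gamma(t)+i\beta_\gamma(t)$, with $\alpha_\gamma$ and $\beta_\gamma$ in the real Hilbert space $L^2(I)$. Then $\alpha_{\bar\gamma}=\alpha_\gamma$, and
\[
W(t,u)=\sum_{\Re\gamma\in J}\big(\alpha_\gamma(t)\alpha_\gamma(u)-\beta_\gamma(t)\beta_\gamma(u)\big).
\]
Let $M$ be the number of Gram intervals $(g_n,g_{n+1}]\subset J$ that contain a real $\gamma$. Let $V\subset L^2(I)$ be spanned by the $\alpha_\gamma$ with $\gamma$ non-real, together with the ten functions $t\mapsto\phi^{(j)}(g_n-t)$, $0\leq j\leq9$, for each of these $M$ intervals. By (A),
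\begin{equation}\label{dim}
d=\dim V\leq\tfrac12N_g+10M+O(L).
\end{equation}
If $\gamma\in(g_n,g_{n+1}]$ is real, then $\frac12\ell(\gamma-g_n)\leq\frac34\pi+o(1)<3$. By Taylor's theorem with integral remainder, and (\ref{pw}), the distance from $\alpha_\gamma$ to $V$ is at most
\[
\frac{(\gamma-g_n)^{10}}{10!}\,\|\phi^{(10)}\|\leq\frac{3^{10}}{10!}<\frac1{50}.
\]

Let $e_1,\ldots,e_d$ be an orthonormal basis of $V$, and let $\Pi$ be the orthogonal projection onto $V$. With norms taken in $L^2(I)$, every $\gamma$ satisfies $\|\Pi\alpha_\gamma\|^2\geq\|\alpha_\gamma\|^2-\frac1{2500}$ and $\|\Pi\beta_\gamma\|\leq\|\beta_\gamma\|$. Hence, for large $T$,
\begin{align*}
\iint_{I\times I}W(t,u)\sum_je_j(t)e_j(u)\,dt\,du&=\sum_{\Re\gamma\in J}\big(\|\Pi\alpha_\gamma\|^2-\|\Pi\beta_\gamma\|^2\big)\\
&\geq\int_IW(t,t)\,dt-\frac{N_g+O(L)}{2500}\geq0.999N_g.
\end{align*}
By Cauchy's inequality and \textbf{Lemma \ref{hs}}, the left side is at most $\sqrt{1.92N_gd}$. So $d>0.519N_g$, and comparison with (\ref{dim}) yields

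\begin{Thm}\label{t3}
For all sufficiently large $T$, the Weak Gram Law holds for at least $N_g/1000$ of the $N_g$ Gram intervals in $[T,2T]$.
\end{Thm}

\section{Concluding Remarks}

The proof of \textbf{Theorem \ref{t1}} needs no information on how far the exceptional zeros lie from the critical line. It needs only that their number be $o(T\ell)$, which is small beside the roughly $T\ell/2\pi$ degrees of freedom that $\B$ has over an interval of length $T$. As in \cite{Trudgian08}, no numerical value of $c$ is obtained. The argument does not decide whether Gram's Law itself holds a positive proportion of the time.

\end{document}
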